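\documentclass[prl,aps,onecolumn]{revtex4}
\usepackage{bm}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Local mode doublets with Fermi resonance:
summing the tunneling paths in closed form}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The tunneling splittings of local mode doublets are obtained in closed form
for the nonintegrable Hamiltonian of a symmetric triatomic molecule with 1:1,
2:1 and weak 2:2 resonances. The formula includes all orders in the couplings
and covers any fixed number of bend pairs, away from explicit resonances. It
is proved with relative error $O(1/P)$ in the polyad number $P$, up to a
critical 2:1 strength at which it diverges. The sum over all minimal
perturbative paths is also evaluated. It exceeds the true splitting by a
factor exponential in $P$. The exponent is independent of the 2:1 coupling,
although that coupling is shown to produce chaos. A failure of the minimal
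paths is therefore not by itself a signature of chaos-assisted tunneling.
\end{abstract}
\maketitle

A molecule such as water can hold a large vibrational energy in either of its
two equivalent bonds, and classically the energy stays where it was put.
Lawton and Child\cite{lc} found that the corresponding quantum states
nevertheless form a narrow doublet. Davis and Heller\cite{dh} located the
effect in phase space and named it dynamical tunneling. Hutchinson, Sibert and
Hynes\cite{hsh}, and later Stuchebrukhov and Marcus\cite{sm}, traced the
splitting to chains of off-resonant intermediate states. In a nonintegrable
system the splitting can be changed greatly by a chaotic sea\cite{btu}
(chaos-assisted tunneling, CAT) or by nonlinear resonances\cite{bsu}
(resonance-assisted tunneling, RAT).

Keshavamurthy\cite{ksri} joined these two lines of work for Baggott's
Hamiltonian of water\cite{bag}. He summed numerically, at $P=8$, the
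perturbative chains of lowest order, which he called minimal paths. They
reproduced the splittings in the near-integrable cases but not in the mixed
ones, and he proposed this as a distinction between RAT and CAT. The theory of
RAT has since become a quantitative computational scheme\cite{rev,lock}. A
recent review\cite{shudo} nevertheless stresses the lack of closed expressions
for splittings in the presence of chaos.

For local modes such expressions are known when the bend is left out and the
system is integrable, both at lowest order\cite{bes} and
semiclassically\cite{dimer}. Flach, Fleurov and Ovchinnikov\cite{ffo} added a
linearly coupled third mode and estimated the tunneling exponent from an
approximate trajectory. For potential wells, instanton theory gives prefactors
for the ground state\cite{ak} and for excited states\cite{ec}. The rigorous
theory is due to Helffer and Sj\"ostrand\cite{hs}, and Klein and
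Rosenberger\cite{kr} extended it to lattices. The lattice theorem leaves the
prefactor in terms of WKB amplitudes and needs nondegenerate hopping in every
direction. The latter fails here, because the tunneling runs along the edge of
state space on which the classical 2:1 coupling vanishes.

In this letter both the true splitting and the minimal path sum of the
three-mode problem are evaluated at large $P$, with proofs. The Hamiltonian is
that of Ref.~\cite{ksri},
\begin{equation}
H=H_0+g\,(a_1^\dagger a_2+{\rm h.c.})
+\gamma\,(a_1^{\dagger2}a_2^2+{\rm h.c.})
+\beta\,[(a_1^\dagger+a_2^\dagger)b^2+{\rm h.c.}],
\end{equation}
with stretches $a_1,a_2$, a bend $b$, and $H_0$ symmetric and quadratic in the
quantum numbers. Write $k=n_b/2$. For an integer $P=n_1+n_2+k$ one has
$H_0={\rm const}+\Lambda n_1n_2+\Lambda'k+\Lambda''k^2$. We take $\Lambda>0$
and $g<0$, as in water. The sign of $\beta$ is removed by $b\to ib$. In units
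of $\Lambda P$, and up to a constant, $H$ becomes
\begin{align}
K={}&\frac{n_1n_2+R^2}{P}+\omega k+\frac{\xi k^2}{P}
-\frac RP(a_1^\dagger a_2+{\rm h.c.})\nonumber\\
&-\frac{\alpha\sqrt R}{2P}[(a_1^\dagger+a_2^\dagger)b^2+{\rm h.c.}]
-\frac{\zeta R^2}{P^4}(a_1^{\dagger2}a_2^2+{\rm h.c.}),
\end{align}
where $R=hP/2$ and
\begin{equation}
h=\frac{2|g|}{\Lambda P},\quad
\alpha=\frac{2|\beta|}{\sqrt{\Lambda|g|}},\quad
\zeta=-\frac{\gamma\Lambda P^3}{g^2},\quad
\omega=\frac{\Lambda'}{\Lambda P},\quad \xi=\frac{\Lambda''}{\Lambda}.
\end{equation}
We let $P\to\infty$ with these five numbers fixed and $0<h<1$, the range in
which local modes exist. The 1:1 and 2:1 resonances then have finite classical
strength. The 2:2 resonance is classically negligible but changes the splitting
by a finite factor. Define
\begin{equation}
s=\sqrt{1-h^2},\qquad q=\frac{h}{1+s},\qquad
\Omega=\sqrt{\omega^2-2\alpha^2h(1+h)},\qquad \nu=\frac\Omega s .
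\end{equation}
Here $s$ and $\Omega$ will be the energies of a stretch quantum and of a pair
of bend quanta about the local mode. The doublet $|m,\pm m,2n\rangle$ of
Ref.~\cite{ksri}, with $m=P-n$ and $n$ fixed, lies near
\begin{equation}
\varepsilon_n=n\Omega-\frac{1-s}{2}-\frac{\omega-\Omega}{4}
-\frac{\zeta h^4}{8}.
\end{equation}
The basic hypothesis, with $t=k/P$, is
\begin{equation}
\omega+\xi t>\alpha(1+h-t).
\label{hyp}
\end{equation}
At $t=0$ it implies $\nu>\alpha$. Throughout, $c$ and $C$ denote positive
constants independent of $P$. There are four results.

(A) {\it Suppose that Eq.~(\ref{hyp}) holds for $0\le t\le1$ and that none of
$\nu,2\nu,\dots,n\nu$ is an integer. For large $P$ there is exactly one even
level $E_+$ and one odd level $E_-$ near $\varepsilon_n$, and
$\Delta_n=E_--E_+$ is}
\begin{equation}
\Delta_n=\sqrt{\frac{8P}{\pi}}\,\frac{s^{5/2}}{1+s}\,q^{P-n}e^{sP}\,
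e^{\zeta(s^3/6+h^2s/2)}\,M^{2n+1/2}\,Q_n\,[1+O(P^{-1})],
\label{main}
\end{equation}
{\it where}
\begin{align}
M&=\frac12\Big[1+q+(1-q)\frac\omega\Omega\Big]
\frac{\Gamma(\nu+\alpha)\Gamma(\nu-\alpha)}{\Gamma(\nu)^2},\label{M}\\
Q_n&=\sum_{l=0}^n\frac{(2n)!}{l!^2\,(2n-2l)!}
\Big(\frac{\sin\pi\alpha}{2\sin\pi\nu}\Big)^{2l},\qquad Q_0=1.
\label{Q}
\end{align}

A minimal path runs from $(n_1,n_2)=(m,0)$ to $(0,m)$ and lowers $n_1-n_2$ at
every step. Its weight is the product of the matrix elements of $-K$ along it,
divided by the zeroth-order excitation energies of its intermediate states.
Let $\Delta_n^{\min}$ be twice the sum of all these weights. Up to an overall
sign this is the estimate used in Ref.~\cite{ksri}.

(B) {\it Suppose that $\omega>\alpha$, that $\omega+\xi>0$, and that none of
$\omega,2\omega,\dots,n\omega$ is an integer. Then}
\begin{equation}
\Delta_n^{\min}=\frac{2PR^m}{m!}\,e^{\zeta/6}
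\Big[\frac{\Gamma(\omega+\alpha)\Gamma(\omega-\alpha)}{\Gamma(\omega)^2}
\Big]^{2n+1/2}Q_n\big|_{\nu=\omega}\,[1+O(P^{-1})].
\label{min}
\end{equation}

In (A) the doublets are near the bottom of the polyad. The next result allows
them to be embedded among bend-dominated states.

(C) {\it Let $\alpha>0$, keep the condition on $\nu$ in (A), and suppose that
Eq.~(\ref{hyp}) holds only for $0\le t\le t_1$, with}
\begin{equation}
\int_0^{t_1}{\rm arccosh}\,\frac{\omega+\xi t}{\alpha(1+h-t)}\,dt
>-\ln(qe^s).
\label{emb}
\end{equation}
{\it Then (A) holds for $K$ restricted to $k\le t_1P$, and the two normalized
eigenvectors obey $\|(K-E_\pm)\Psi_\pm\|\le e^{-cP}\Delta_n$ for the full
$K$.}

The full $K$ thus has even and odd levels split according to
Eq.~(\ref{main}), and the state $\Psi_++\Psi_-$ oscillates between the bonds
at this frequency for exponentially many periods. For any $h$, $\xi$ and
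$\omega>0$, both inequalities in (C) can be met by taking $\alpha$ small enough.

(D) {\it Let $\mu=\omega-(1-h)/2$. If $\mu^2>4\alpha^2h$ and $\alpha$ is not
an integer, the classical limit of $K$ has transverse homoclinic orbits, and
hence horseshoes, near the separatrix between local and normal modes.}

Several consequences can be read off. The factor $M$ diverges at
$\alpha=\omega/(1+h)$ and is negative just beyond, so Eq.~(\ref{hyp}) cannot
be weakened at $t=0$. A divergent ratio of gamma functions of this kind is
familiar from squeezed double wells\cite{ak}, where it marks a bifurcation of
the instanton. The poles of $Q_n$ at integer $\nu$ describe the flanks of the
resonance-assisted peaks, at which a bend pair matches $\nu$ stretch quanta.
They carry the factor $\sin\pi\alpha$ that also produces the chaos in (D).

For $n=0$ the ratio of $\Delta_0^{\min}$ to $2PR^P/P!$, the contribution of
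the pure 1:1 path, is a polynomial in $\alpha$ and $\zeta$ with nonnegative
coefficients. Its convergence implies that of each coefficient. The relative
weight of the family $\Gamma_{abc}$ of Ref.~\cite{ksri} therefore tends to the
coefficient of $\alpha^a\zeta^c$ in
$e^{\zeta/6}\prod_{l\ge0}[1-\alpha^2/(\omega+l)^2]^{-1/2}$. Finally, when (A)
and (B) both apply, Stirling's formula gives
\begin{equation}
\frac{\Delta_n}{\Delta_n^{\min}}
=C_n\exp\Big[-P\Big(1-s+\ln\frac{1+s}{2}\Big)\Big][1+O(P^{-1})],
\label{ratio}
\end{equation}
where $C_n>0$ is independent of $P$ and tends to $1$ as $h\to0$. The rate is
positive, equals $h^2/4+O(h^4)$, and does not contain $\alpha$. The integrable
case $\alpha=\zeta=0$ of these formulas is the known one\cite{bes,dimer}.

We now prove (A). The plan is that of Helffer and Sj\"ostrand\cite{hs}: build a
WKB state, compare it with an exact one-well state, and express the splitting
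as a flux. What makes the problem explicit is the weight
\begin{equation}
G=\sqrt{n_1!/n_2!}\;R^{(n_2-n_1)/2},
\end{equation}
which the exchange $\sigma$ of the bonds sends to $1/G$. Label the sites by
$j=n_2$ and $k$, so that $n_1=P-j-k$. Regard a vector as a function $f(j)$ with
values in the even Fock space of the bend, and let $(Sf)(j)=f(j+1)$.
Conjugation by $G$ replaces the matrix elements of
$a_1,a_1^\dagger,a_2,a_2^\dagger$ by $(n_1+1)/\sqrt R$, $\sqrt R$, $\sqrt R$,
$j/\sqrt R$, evaluated at the final site. Hence $\tilde K=G^{-1}KG$ is
polynomial:
\begin{align}
\tilde K={}&\frac jP\big[n_1-(n_1+1)S^{-1}\big]+\frac{R^2}{P}(1-S)
+\omega k+\frac{\xi k^2}{P}\nonumber\\
&-\frac{\alpha}{2P}\big[(n_1+1+RS)\,b^{\dagger2}+(R+jS^{-1})\,b^2\big]
\nonumber\\
&-\frac{\zeta}{P^4}\big[(n_1+1)(n_1+2)j(j-1)S^{-2}+R^4S^2\big].
\label{Kt}
\end{align}
Terms that refer to sites outside the polyad are omitted.

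The first step is the WKB state. Put $y=j/P$ and $S=\exp(\partial_y/P)$. Then
$\tilde K=L_0+L_1/P+\cdots$, where each $L_i$ is a differential operator with
coefficients polynomial in $y,b,b^\dagger$, and
\begin{align}
L_0&=v\,\partial_y-y-\zeta\big[y^2(1-y)^2+h^4/16\big]+B,
& B&=\omega k-A_+b^{\dagger2}-A_-b^2,\nonumber\\
v&=y(1-y)-h^2/4=(y-y_-)(y_+-y),
& A_\pm&=\tfrac\alpha4\,[1+h\mp(2y-1)].
\end{align}
The zeros $y_\pm=(1\pm s)/2$ are the two local mode wells. Consider
\begin{equation}
v\,\eta'=2A_++2A_-\eta^2-\omega\eta .
\label{ric}
\end{equation}
The right side is nonnegative at $\eta=0$ and equals $\alpha(1+h)-\omega<0$ at
$\eta=1$. At $y_-$ its root in $[0,1)$ is $4A_+/(\omega+\Omega)$, and there
$\omega-4A_-\eta=\Omega$. Let $\eta(y)$ be the analytic solution through this
point. The flow $\dot y=v$ leads away from $y_-$ and preserves the strip
$0\le\eta<1$, so $\eta$ exists and stays in the strip for $0\le y<y_+$.

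Every $L_i$ preserves the finite sums
$\sum_lp_l(y)\,b^{\dagger2l}e^{\eta b^{\dagger2}/2}|0\rangle$ with analytic
$p_l$. By Eq.~(\ref{ric}), $L_0-\varepsilon_n$ acts on them triangularly:
\begin{equation}
p_l\mapsto v\,p_l'+V_l(y)\,p_l-(2l+2)(2l+1)A_-\,p_{l+1},
\qquad V_l(y_-)=(l-n)\Omega ,
\end{equation}
with analytic $V_l$. Since $v'(y_-)=s$, the operator $v\partial_y+V_l$ has
Frobenius exponent $(n-l)\nu$. For $l\ne n$ this is not a nonnegative integer,
so the operator is invertible on analytic functions. For $l=n$ its kernel is
spanned by a function without zeros, and its range consists of the functions
vanishing at $y_-$. Thus $L_0-\varepsilon_n$ has a null vector $f_0$, unique up
to scale. Each higher order in $1/P$ can be solved from the largest $l$
downward, the one condition at $l=n$ fixing the correction to the energy.

Fix $y_1$ with $\frac12<y_1<\min(y_+,1-h/2)$. Fix $\theta<1$ larger than $\eta$
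on $[0,y_1]$, and so close to $1$ that Eq.~(\ref{hyp}) still holds with
$\alpha/\theta$ in place of $\alpha$. Let
$w_k=\theta^k\sqrt{(2k)!}/(2^kk!)$, for which
\begin{equation}
(b^{\dagger2}w)_k=(2k/\theta)\,w_k,\qquad (b^2w)_k=\theta(2k+1)\,w_k .
\label{w}
\end{equation}
Polynomial factors in $k$ are absorbed by $(\eta/\theta)^k$. For every $N$,
truncation of the series and Taylor's theorem therefore give
$e^N=\varepsilon_n+O(1/P)$ and $f^N$ with
\begin{equation}
|f_0|\le Cw_k,\qquad |f^N-f_0|\le Cw_k/P,\qquad
|(\tilde K-e^N)f^N|\le CP^{-N}w_k\qquad(y\le y_1).
\label{wkb}
\end{equation}

Let $G_*$ be the value of $G$ at $y=y_-$, $k=0$, with the factorials continued
by gamma functions. Because $y_\mp P/R=q^{\pm1}$, Stirling's formula gives
$G_*^2=q^{-1}(qe^s)^{-P}[1+O(1/P)]$, which is exponentially large. At the other
well $G=1/G_*$. Choose $\delta>0$ so small that
$y_1+\delta<\min(y_+,1-h/2)$ and that $G\le G_*^{-1/2}$ on and next to the box
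${\cal N}=\{|y-y_+|\le\delta,\ t\le\delta\}$. Set $f^N$ to zero outside the
rectangle $y\le y_1$, $t\le\delta$. On and next to this rectangle
\begin{equation}
\frac{G(j,k+1)^2}{G(j,k)^2}=\frac R{n_1}\le1,\qquad
\frac{G(j+1,0)^2}{G(j,0)^2}=\frac{R^2}{(P-j)(j+1)} .
\end{equation}
It follows that $G\le CG_*e^{-c\hat y^2}$ there, with
$\hat y=\sqrt P(y-y_-)$, and that
$G^2\simeq G_*^2\,q^ke^{-2s\hat y^2/h^2}$ near the well. Laplace's method
yields
\begin{equation}
\|Gf^N\|^2=G_*^2\,h\sqrt{\frac{\pi P}{2s}}\;
\|q^{k/2}f_0(y_-)\|^2\,[1+O(P^{-1})].
\label{norm}
\end{equation}

The second step is to show that the level is isolated. Let $K_1$ be the
one-well operator obtained by deleting the sites of ${\cal N}$. For a real
vector $u$, complete the square in each 1:1 term of $\langle u,Ku\rangle$ and
bound the other off-diagonal terms by their row sums. The inequality
$2\sqrt{R(n_i+1)}\le R+n_i+1$ bounds the 2:1 row sum by
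$\alpha k(1+h-t)+C$, and the 2:2 row sum is bounded. With Eq.~(\ref{hyp}),
\begin{align}
\langle u,Ku\rangle\ge{}&\frac RP\sum\sqrt{n_1(j+1)}\,
[u(j+1,k)-u(j,k)]^2\nonumber\\
&+\sum u^2\Big[\frac1P\Big(\sqrt{n_1j+(n_1+j)/2}-R\Big)^2+ck-C\Big].
\label{form}
\end{align}
Normalized eigenvectors of bounded energy are thus concentrated at bounded $k$
and within $O(P^{-1/2})$ of $y_\pm$, where their rescaled gradients are bounded
in $L^2$. By Rellich's theorem the linear interpolations of $P^{1/4}u$ have
subsequences that converge in norm at each well. Testing against smooth
functions of compact support shows that the limits at $y_-$ are eigenfunctions
of
\begin{equation}
-\frac{h^2}{4}\partial_{\hat y}^2+\frac{s^2}{h^2}\hat y^2-\frac12
-\frac{\zeta h^4}{8}+\omega k
-\alpha\sqrt{\frac{h(1+h)}{8}}\,(b^2+b^{\dagger2}).
\label{harm}
\end{equation}
This oscillator has the levels $\varepsilon_l+l's$ with $l,l'\ge0$, and
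$\varepsilon_n$ is simple by the condition on $\nu$. Orthogonal eigenvectors
have orthogonal limits. A fixed small interval around $\varepsilon_n$ therefore
contains, for large $P$, at most one level of $K_1$ and at most one level of
$K$ of each parity.

Let $r=(\tilde K_1-e^N)f^N$. It obeys the last bound of Eq.~(\ref{wkb}) except
next to the cut $y=y_1$, where $|r|\le CPw_k$ and $G/G_*$ is exponentially
small. (At the cut $t=\delta$ the ratio $f^N/w_k$ is exponentially small.)
Hence $\|Gr\|\le CP^{-N}\|Gf^N\|$, and $K_1$ has a level
$E=e^N+O(P^{-N})$. Let $\psi=Gf$ be the projection of $Gf^N$ on its
eigenvector. Isolation and Eq.~(\ref{norm}) give
\begin{equation}
\|G(f-f^N)\|\le CP^{1/4-N}G_* .
\label{l2}
\end{equation}

The third step carries this estimate under the barrier. For a positive function
$W$ of the sites $\bm n\notin{\cal N}$ define
\begin{equation}
{\cal M}(\bm n)=\tilde K_{\bm{nn}}-E
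-\sum_{\bm n'\ne\bm n}|\tilde K_{\bm{nn}'}|\,W(\bm n')/W(\bm n).
\end{equation}
If ${\cal M}\ge1$ outside a set $Z$, then every $u$ satisfies
\begin{equation}
\max\frac{|u|}{W}\le\max_Z\frac{|u|}{W}
+\max\frac{|(\tilde K_1-E)u|}{W},
\label{max}
\end{equation}
as one sees by evaluating $(\tilde K_1-E)u$ where $|u|/W$ is largest. Take
$W=e^{\phi(y)}w_k$ with
\begin{equation}
\phi=\lambda\ln[1+PU(y)]+(N+1)\,\vartheta(y)\ln P,\qquad\lambda\ge1 .
\end{equation}
Here $U(y_-)=0$, and $U'/v$ is smooth, positive, and small enough beyond $y_+$
that $U>0$ on the rest of $[0,1]$. The smooth step $\vartheta$ rises from $0$
to $1$ strictly inside $(\frac12,y_1)$. Then $v\phi'\ge0$ and
$\phi'=O(\sqrt P)$. Equations (\ref{Kt}) and (\ref{w}), together with
$(jn_1-R^2)/P^2=v-yt$, give
\begin{equation}
{\cal M}\ge v\phi'-\frac{C\lambda^2}{1+PU}
+k\Big[\omega+\xi t-\frac\alpha\theta(1+h-t)-o(1)\Big]-C_0 .
\label{margin}
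\end{equation}
The second term bounds the Taylor remainder $(\phi'^2+|\phi''|)/P$, because
$U'^2\le CU$; the contribution of $\vartheta$ to that remainder is $o(1)$. The
constant $C_0$ does not depend on $\lambda$ or $N$ once $P$ is large.

The bracket is at least $c$. For $|y-y_+|\le\delta$ only sites with
$k>\delta P$ remain, and there ${\cal M}\ge1$. Elsewhere
$v\phi'\ge c\lambda PU/(1+PU)$. Choosing $c\lambda>C_0+2$ makes
${\cal M}\ge1$ outside a set $Z$ of bounded $k$ and $\hat y$. On $Z$ we have
$G\ge cG_*$ and $W\ge c$. Apply Eq.~(\ref{max}) to $u=f-f^N$, using
Eq.~(\ref{l2}), $|r|\le CP^{-N}W$, and
$(\tilde K_1-E)u=(E-e^N)f^N-r$. The result is $|f-f^N|\le CP^{1/4-N}W$. With
$N\ge\lambda+2$ this implies
\begin{equation}
|f|\le P^Cw_k\ \ \text{everywhere},\qquad
|f-f_0|\le Cw_k/P\ \ \text{where }\vartheta=0 .
\label{point}
\end{equation}

The fourth step is the flux. The vector $u=(K-E)\psi$ is supported in
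${\cal N}$, so $\langle\psi,u\rangle=0$. By Eq.~(\ref{point}),
$\|u\|^2\le P^C/G_*$ and
$\langle\psi,\sigma\psi\rangle=\langle f,\sigma f\rangle=O(P^C)$. An isolated
level differs from the Rayleigh quotient of an approximate eigenvector by the
order of the squared residual\cite{kato}. Using $\psi\pm\sigma\psi$ we obtain
\begin{equation}
E_\pm=E\pm\frac{\langle\sigma\psi,u\rangle}{\|\psi\|^2}+O(P^CG_*^{-3}).
\end{equation}
Let $\chi$ be the indicator of $j\ge j_0=\lceil P/2\rceil$. Since $\chi u=u$
and $\chi\sigma u=0$,
\begin{equation}
\langle\sigma\psi,u\rangle=\langle\sigma\psi,[\chi,K]\psi\rangle
=\langle\sigma f,[\chi,\tilde K]f\rangle
=-\frac{Ps^2}{4}\|f_0(\tfrac12)\|^2+O(1).
\label{flux}
\end{equation}
In the last equality Eq.~(\ref{point}) applies to both factors. The two 1:1
terms of Eq.~(\ref{Kt}) supply $-P/4$ and $+Ph^2/4$, and all other terms are
$O(1)$ after summing over $k$.

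Write $f_0=F(y)\Phi_n(y)$, where $F(y_-)=1$ and
\begin{equation}
\frac{F'}{F}=\frac1{y_+-y}+\zeta\Big[y(1-y)+\frac{h^2}4\Big],\qquad
(v\partial_y+B)\Phi_n=\Big[n\Omega-\frac{\omega-\Omega}4\Big]\Phi_n .
\label{tr}
\end{equation}
Then $F(\frac12)^2=4e^{\zeta(s^3/6+h^2s/2)}$. Equations (\ref{norm}) and
(\ref{flux}) give Eq.~(\ref{main}) provided that
\begin{equation}
\frac{\|\Phi_n(\frac12)\|^2}{\|q^{k/2}\Phi_n(y_-)\|^2}
=q^{-n}M^{2n+1/2}Q_n .
\label{goal}
\end{equation}

The last step is to solve the bend equation. Put $2y-1=s\tanh x$, so that
$v\partial_y=\frac s2\partial_x$. The well is at $x=-\infty$ and the middle of
the barrier at $x=0$. An operator $T=Xb-Yb^\dagger$ commutes with
$v\partial_y+B$ exactly when $\Sigma=X+Y$ and $\Theta=X-Y$ obey
\begin{equation}
(\partial_x+\alpha\tanh x)\Sigma=c_+\Theta,\qquad
(\partial_x-\alpha\tanh x)\Theta=c_-\Sigma,\qquad
c_\pm=\frac{\omega\pm\alpha(1+h)}{s}.
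\end{equation}
Since $c_+c_-=\nu^2-\alpha^2$, this is the P\"oschl--Teller equation
\begin{equation}
\Sigma''+\alpha(\alpha+1)\,{\rm sech}^2x\;\Sigma=\nu^2\Sigma ,
\label{pt}
\end{equation}
with solutions $\Sigma_{\pm\nu}=e^{\pm\nu x}\,
{}_2F_1\big(-\alpha,\alpha+1;1\pm\nu;\frac{1+\tanh x}2\big)$. By Gauss's sum,
$e^{-\nu x}\Sigma_\nu\to J(\nu)$ as $x\to\infty$, with $J$ given below.
Evaluating the Wronskian of $\Sigma_\nu(x)$ and $\Sigma_\nu(-x)$ at $0$ and at
infinity, and continuing in $\nu$, gives
\begin{equation}
\Sigma_{\pm\nu}(0)\,\Sigma_{\pm\nu}'(0)=\pm\nu J(\pm\nu),\qquad
J(\nu)=\frac{\Gamma(\nu)\Gamma(1+\nu)}
{\Gamma(\nu-\alpha)\Gamma(1+\nu+\alpha)} .
\label{J}
\end{equation}
The reflection formula for the gamma function shows that
\begin{equation}
J(\nu)J(-\nu)=1-\frac{\sin^2\pi\alpha}{\sin^2\pi\nu}.
\label{JJ}
\end{equation}

Let $T_-=Xb-Yb^\dagger$ be built from $\Sigma_\nu$. Then $Y/X=\eta$, and
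$\Phi_0=(e^{-\nu x}X)^{-1/2}e^{\eta b^{\dagger2}/2}|0\rangle$ solves
Eq.~(\ref{tr}). Let $X_-,Y_-$ be the limits of $e^{-\nu x}X$ and $e^{-\nu x}Y$
at the well, so that $X_-+Y_-=1$ and $X_--Y_-=(\nu-\alpha)/c_+$. Using
$(1-q)(1+h)=(1+q)s$ one finds
\begin{equation}
X_-^2-qY_-^2=\frac{\nu^2\,[1+q+(1-q)\omega/\Omega]}{2c_+(\nu+\alpha)},
\qquad (X^2-Y^2)_{x=0}=\frac{\nu J(\nu)}{c_+}.
\end{equation}
The ratio of these two numbers is $M$. Because
$\|e^{\eta b^{\dagger2}/2}|0\rangle\|^2=(1-\eta^2)^{-1/2}$, this proves
Eq.~(\ref{goal}) for $n=0$.

For $n\ge1$ let $T_+$ be built from $\Sigma_{-\nu}$. Rescale $T_-$ so that
$X_-^2-qY_-^2=q^{1/2}$, and $T_+$ so that the constant $[T_-,T_+]$ equals $1$.
At the well, conjugation by $q^{k/2}$ turns $B$ into the bend oscillator of
Eq.~(\ref{harm}) and $e^{\pm\nu x}T_\pm$ into its normalized ladder operators.
Therefore
\begin{equation}
\Phi_n=\frac{(e^{\nu x}T_+)^{2n}}{\sqrt{(2n)!}}\,\Phi_0
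\end{equation}
is the solution of Eq.~(\ref{tr}) analytic at $y_-$, and the denominator of
Eq.~(\ref{goal}) is the same as for $n=0$. At $x=0$ let $d$ be the normalized
annihilator of $\Phi_0$. Then $T_-=q^{1/4}M^{-1/2}d$ and
$T_+=q^{-1/4}M^{1/2}(d^\dagger+\rho d)$, where
\begin{equation}
\rho=\frac{[T_+,T_-^\dagger]}{[T_-,T_+]}
=\frac{\Sigma_\nu\Sigma_{-\nu}'+\Sigma_\nu'\Sigma_{-\nu}}
{\Sigma_\nu\Sigma_{-\nu}'-\Sigma_\nu'\Sigma_{-\nu}}\bigg|_{x=0}.
\end{equation}
The last denominator is $-2\nu$, so Eqs.~(\ref{J}) and (\ref{JJ}) give
$\rho^2=1-J(\nu)J(-\nu)=\sin^2\pi\alpha/\sin^2\pi\nu$. Normal ordering yields
\begin{equation}
(d^\dagger+\rho d)^{2n}\Phi_0=\sum_{l=0}^n\frac{(2n)!}{l!\,(2n-2l)!}
\Big(\frac\rho2\Big)^l(d^{\dagger})^{2n-2l}\,\Phi_0 ,
\end{equation}
whose squared norm is $(2n)!\,Q_n\|\Phi_0\|^2$. This establishes
Eq.~(\ref{goal}) and completes the proof of (A).

The minimal paths are contained in the same operator. Let $\tilde K^0$ be
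Eq.~(\ref{Kt}) with $R$ set to zero and $\alpha,\zeta$ unchanged. This removes
a constant and precisely the steps that raise $n_1-n_2$. Let $\psi^0(\bm n)$
be the sum over lowering paths from $\bm i=(m,0)$ to $\bm n$, including the
denominator at $\bm n$, with $\psi^0(\bm i)=1$. Then $f=G(\bm i)\psi^0/G$
solves the triangular system $(\tilde K^0-E_i)f=0$ on $j\le j_0+1$, where
$E_i=\omega n+\xi n^2/P$. The first step above applies at $h=0$, where $y_-=0$
and $\nu=\Omega=\omega$. It gives $f^N$, which we normalize by
$f^N(\bm i)=1$ and do not cut off.

For bounded $j$ and $k$ the denominators tend to $j+\omega(k-n)$, which
vanishes only at $\bm i$. Forward substitution in Eq.~(\ref{wkb}) gives in turn
$f^N=O(P^{-N})$ for $j=0$, $k<n$, then $e^N=E_i+O(P^{-N})$, and then
$f-f^N=O(P^{-N})$ on any fixed finite set. For $W=(1+j)^\lambda w_k$ the
analog of Eq.~(\ref{margin}) is
\begin{equation}
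{\cal M}\ge(1-y-t)\,j\Big[1-\Big(\frac{j}{1+j}\Big)^\lambda\Big]+ck-C_0 .
\end{equation}
The factor $j[\cdots]$ lies in $[0,\lambda]$ and tends to $\lambda$ as $j$
grows. For large $\lambda$ we thus have ${\cal M}\ge1$ outside a finite set,
so in particular no denominator vanishes there. Equation (\ref{max}) then gives
$|f-f_0|\le Cw_k/P$ when $N\ge\lambda+1$.

Every minimal path crosses $j=j_0-\frac12$ exactly once, and its remainder is
the reversed mirror image of a path from $\bm i$. As in Eq.~(\ref{flux}),
\begin{equation}
\Delta_n^{\min}=-\frac{2\,\langle\sigma f,[\chi,\tilde K^0]f\rangle}
{G(\bm i)^2}=\frac{PR^m}{2\,m!}\,\|f_0(\tfrac12)\|^2\,[1+O(P^{-1})].
\end{equation}
At $h=0$ normalize $T_-$ by $X_-=1$. Then $e^{\nu x}T_+\to b^\dagger$ at the
well, so $\Phi_n$ has unit component on $\bm i$, as required. The last step
above now gives $\|\Phi_n(\frac12)\|^2=M^{2n+1/2}Q_n$, evaluated at $h=0$.
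With $F(\frac12)^2=4e^{\zeta/6}$ this proves (B).

To prove (C), note that restricting to $k\le t_1P$ only removes off-diagonal
terms from the estimates, so the proof of (A) applies with $\delta<t_1$. Let
$\Xi(k)$ be $(1-\epsilon)P$ times the integral in Eq.~(\ref{emb}) taken up to
$k/P$, and put $u=e^\Xi\Psi_\pm$. In the identity
$\langle u,e^\Xi(K-E_\pm)e^{-\Xi}u\rangle=0$ only the 2:1 matrix elements are
modified, each by the factor $\cosh[\Xi(k+1)-\Xi(k)]$. The definition of $\Xi$
preserves Eq.~(\ref{form}) with a smaller $c$, and so
$\langle u,(ck-C)u\rangle\le0$. Since $e^\Xi$ is bounded for bounded $k$, it
follows that $\|u\|\le C$. The residual $(K-E_\pm)\Psi_\pm$ comes only from the
last row and is $O(Pe^{-\Xi(t_1P)})$. For small $\epsilon$,
Eq.~(\ref{emb}) makes this exponentially smaller than $\Delta_n$.

It remains to prove (D). We use a theorem of Lerman\cite{ler}, see also
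Refs.~\cite{gr,yag}. Let an analytic Hamiltonian with two degrees of freedom
have a saddle-center with a homoclinic orbit in an invariant symplectic plane.
If the linearized transverse motion does not conserve the transverse action
between the two ends of that orbit, then every sufficiently small periodic
orbit around the center has transverse homoclinic orbits. With
$(a_1,a_2,b)=\sqrt P(z_1,z_2,z_b)$, the classical limit of $K/P$ is, up to a
constant,
\begin{equation}
|z_1z_2|^2-h\,{\rm Re}(\bar z_1z_2)+\frac\omega2|z_b|^2+\frac\xi4|z_b|^4
-\alpha\sqrt{h/2}\;{\rm Re}[(\bar z_1+\bar z_2)z_b^2].
\end{equation}
Fixing the polyad and the phase of $z_1+z_2$ leaves two degrees of freedom, and
the plane $z_b=0$ is invariant. Let $\tau$ be the time and now put
$x=\sqrt{h(1-h)}\,\tau$. Substitution in $i\dot z=\partial H/\partial\bar z$
shows that
\begin{equation}
\frac{(z_1+z_2,\ z_1-z_2)}{\sqrt2}=e^{-i(1-h)\tau/2}
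\big(\sqrt h+i\sqrt{1-h}\,\tanh x,\ \ \sqrt{1-h}\;{\rm sech}\,x\big)
\end{equation}
is an orbit in this plane, homoclinic to the symmetric normal mode. Along it
write $z_b=e^{-i(1-h)\tau/4}(u_1+iu_2)$. To first order in $z_b$,
\begin{equation}
(\partial_x+\alpha\tanh x)u_1=\frac{\mu/2+\alpha h}{\sqrt{h(1-h)}}\,u_2,\qquad
(\partial_x-\alpha\tanh x)u_2=-\frac{\mu/2-\alpha h}{\sqrt{h(1-h)}}\,u_1 .
\end{equation}
Hence $u_1$ obeys Eq.~(\ref{pt}) with $\nu=i\kappa$ and
$\kappa^2=(\mu^2-4\alpha^2h)/[4h(1-h)]>0$, and the normal mode is a
saddle-center. At both ends the transverse action is the same multiple of
$\kappa^2u_1^2+u_1'^2$, so it is conserved for all solutions only if there is
no reflection. The solution that starts as $e^{i\kappa x}$ ends as
$J(i\kappa)e^{i\kappa x}+\tilde Je^{-i\kappa x}$. By constancy of the Wronskian
and Eq.~(\ref{JJ}),
\begin{equation}
|\tilde J|^2=|J(i\kappa)|^2-1=\frac{\sin^2\pi\alpha}{\sinh^2\pi\kappa}.
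\end{equation}
This is nonzero for noninteger $\alpha$, which proves (D).

In summary, the minimal path sum of Ref.~\cite{ksri} and the splitting that it
approximates both have closed forms at large polyad number. For any $h$ and
noninteger $\alpha$, the hypotheses of (A), (B) and (D) hold together when
$\omega$ is large and nonresonant. Equation (\ref{ratio}) then shows that the
minimal paths fail at the same exponential rate in a provably chaotic system as
in the integrable one. Their failure cannot by itself separate CAT from RAT.
The results are asymptotic at fixed bend excitation, and no claim is made about
their accuracy for water at $P=8$. The horseshoes of (D) lie near the
separatrix energy, above the doublets, so the results do not exclude CAT
through a chaotic sea at the energy of the doublet. That case remains open, as
do a 2:2 resonance of finite classical strength and 2:1 couplings beyond
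$\alpha=\omega/(1+h)$.

\end{document}
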